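# The Benincasa–Dowker conjecture: a proof before focusing and a counterexample at cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benincasa–Dowker conjecture says that the mean causal set action of a globally hyperbolic region converges, at high density $\rho$, to the Einstein–Hilbert action plus a joint term. We prove it in every dimension for regular regions without null cut points. In dimension at most four, with spacelike boundaries, only conjugate points need to be excluded. We then show that the unrestricted conjecture is false in four dimensions: an ordinary cusp of a light cone makes the mean action diverge like $-\rho^{3/14}$. This happens even in a smooth, relatively compact vacuum region.

## 1. The problem and the results

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$, with scalar curvature $R$ and $\Box=\nabla^a\nabla_a$. Let $V(x,y)$ be the volume of $I(x,y)=I^+(x)\cap I^-(y)$. Let $\kappa$ be the volume of a flat interval of unit height.

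A **region** is a set $\Omega=F\cap P$, where $F$ is an open future set, $P$ is an open past set, and $\overline F\cap\overline P$ is compact. We require that $\Sigma_-=\partial F$ and $\Sigma_+=\partial P$ be smooth near the **joint** $J=\Sigma_-\cap\Sigma_+$ and meet transversally there. The joint may be empty. A **lens** is a region whose boundaries $\Sigma_\pm$ are smooth and spacelike along $\overline\Omega$.

Near smooth boundary points, write $F=\{f_->0\}$ and $P=\{f_+<0\}$. On $J$ put
$$\coth\theta=\frac{|g(df_-,df_+)|}{\sqrt{g(df_-,df_+)^2-g(df_-,df_-)\,g(df_+,df_+)}}.$$
This equals $1$ if either boundary is null.

Set $m=\lfloor d/2\rfloor+1$ and
$$\Pi(\lambda)=\prod_{j=1}^m\Big(1-\frac\lambda j\Big),\qquad K(z)=\Pi\big(-\tfrac d2z\partial_z\big)e^{-z}=\sum_{i=0}^mC_i\frac{z^i}{i!}e^{-z}\quad(z>0).$$
We use the convention $K(0)=0$. The standard normalising constants [7, 10] are
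$$\alpha=-\frac{(4m-2d)\,\kappa^{2/d}}{\Gamma(1+2/d)},\qquad \beta=\frac{4d\,m!\,\kappa^{1+2/d}}{\pi^{d/2-1}\,\Gamma(m-d/2)\,\Gamma(1+2/d)}.$$

Take a Poisson process of intensity $\rho$ in $\Omega$. Let $N$ be the number of points and $N_i$ the number of causally related pairs with exactly $i$ points between them. The Benincasa–Dowker–Glaser action is
$$S_\rho=-\rho^{2/d-1}\Big(\alpha N+\beta\sum_i C_iN_i\Big).$$
For $d=4$ it is $\frac4{\sqrt{6\rho}}(N-N_0+9N_1-16N_2+8N_3)$.

If $x\in F$, $y\in P$ and $x\ll y$, then $x$, $y$ and $I(x,y)$ lie in $\Omega$. Hence
$$\mathbb ES_\rho=-\alpha\rho^{2/d}\operatorname{Vol}\Omega-\beta\rho^{1+2/d}I_\rho[1],\qquad I_\rho[\psi]=\iint_{F\times P}\psi\,K(\rho V)\,dx\,dy.\tag{1}$$

The conjecture of Benincasa and Dowker [6], with the joint weight proposed by Dowker, Liu and Lloyd-Jones [8], is
$$\lim_{\rho\to\infty}\mathbb ES_\rho=\frac12\int_\Omega R+\int_J\coth\theta.\tag{2}$$

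### Previous results

Formula (2) has been computed for flat two-dimensional examples [3], flat causal diamonds [5], and further flat regions [8]. With curvature, Dowker [6] and Machet and Wang [12] verified it to first order for special regions, notably small diamonds.

A related object is the mean causal set d'Alembertian
$$B_\rho\varphi(y)=\alpha\rho^{2/d}\varphi(y)+\beta\rho^{1+2/d}\int K(\rho V(x,y))\,\varphi(x)\,dx.$$
Its limit is $\Box-R/2$ provided that the limit is local [2, 7, 10]. Belenchia, Benincasa and Dowker [1] established this limit for $d=4$ and smooth compactly supported fields, assuming no caustics. The effect of caustics was left open; see also [16, §4.5]. To my knowledge, there has been neither a proof of (2) for general curved metrics nor an example of divergence without timelike boundaries or singularities.

### New results

Call $(x,y)$ a **null pair** if $x\ne y$ and $y\in J^+(x)\setminus I^+(x)$. Every causal curve joining such a pair is a null geodesic. Call the pair **conjugate** if $x$ and $y$ are conjugate along one of these geodesics.

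**Theorem 1.** Let $\Omega$ be a region whose closure contains no conjugate null pair. Then (2) holds in each of the following cases.

- **(a)** The dimension is arbitrary, and each null pair in $\overline\Omega$ is joined by only one null geodesic. If that geodesic runs from $\Sigma_-$ to $\Sigma_+$, the boundary is smooth and transversal to it at one end at least.
- **(b)** $d\le4$ and $\Omega$ is a lens.

Case (a) includes every causal diamond whose closure lies in a convex normal neighbourhood, since no null geodesic generates both of its cones. Case (b) includes every two-dimensional lens.

An **ordinary cusp** is a conjugate null pair with the usual $A_3$ singularity of gravitational lensing. The precise definition is in §5.

**Theorem 2.** Let $d=4$, and let $(x_0,y_0)$ be an ordinary cusp with null geodesic $\gamma$.

- **(a)** Every neighbourhood of $\gamma$ contains a lens for which $\mathbb ES_\rho\sim-c\rho^{3/14}$ with $c>0$.
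- **(b)** Let $\varphi,\varphi'\ge0$ be smooth, positive at $x_0$ and $y_0$ respectively, and supported sufficiently near these points. Then $\int\varphi'B_\rho\varphi\sim c'\rho^{3/14}$ with $c'>0$, although the supports are disjoint.
- **(c)** There is an example in which $g$ is Ricci-flat near $\gamma$.

So the conjecture fails in four dimensions, whatever finite boundary term is proposed.

### Method

The starting idea comes from Ronge [15]. He pairs the holomorphic family of Riesz distributions [14] with a singular object transversal to its singularities, namely a timelike curve. He then reads off curvature from a Mellin transform whose unwanted poles cancel.

Here the Mellin transform of (1) produces $V^{-s}$, which is a Riesz family with a smooth amplitude. The singular object is $1_F\otimes1_P$, and $\Pi$ cancels the light-cone poles. A cusp creates a further pole at $s=9/7$, which $\Pi$ does not cancel.

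Standard causality theory, including the limit curve theorem, is used as in [17].

## 2. The volume of a thin interval

Fix a null pair $z_0=(x_0,y_0)$ joined by finitely many null geodesics $\gamma_1,\dots,\gamma_k$. Finiteness is automatic for a non-conjugate pair, because the set of joining geodesics is compact and discrete. Two of them meet only at their ends, since otherwise a broken null geodesic would give $x_0\ll y_0$.

Let $\gamma$ be one of them, with affine parameter $u$, and put $n=d-2$. Choose parallel orthonormal spacelike fields $E_1,\dots,E_n$ orthogonal to $\dot\gamma$. From the surfaces $X\mapsto\exp_{\gamma(u)}(X^iE_i)$, shoot the family of normal null geodesics transversal to $\gamma$. Normalise their affine parameter $v$ by $g(\partial_u,\partial_v)=-1$. The geodesic equation gives, near $\gamma$,
$$g=-2\,du\,dv+g_{ij}\,dX^idX^j+2g_{ui}\,du\,dX^i+g_{uu}\,du^2,$$
with $g_{ui}=g_{uu}=0$ and $dg_{uu}=0$ on $\gamma$. Future timelike curves in this tube are the graphs over $u$ satisfying
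$$\dot v>\mathcal L:=\tfrac12g_{ij}\dot X^i\dot X^j+g_{ui}\dot X^i+\tfrac12g_{uu}.$$

Let $\mathcal H=H^1_0([0,1];\mathbb R^n)$, with $\|\eta\|^2=\int|\eta'|^2$. For $z=(x,y)$ near $z_0$ and $\eta$ in a small ball $\mathcal B\subset\mathcal H$, consider the path
$$u=(1-\tau)u_x+\tau u_y,\qquad X=(1-\tau)X_x+\tau X_y+\eta(\tau).$$
Let $v^-$ and $v^+$ solve $\dot v=\mathcal L$ along it, with $v^-(0)=v_x$ and $v^+(1)=v_y$. Define
$$\Phi(z,\eta)=v_y-v^-(1).$$
We use three facts.

**Smoothness.** Since $\mathcal L$ is quadratic in $\dot X$, it defines a smooth map $C^0\times H^1\to L^1$. So $v^\pm$ and $\Phi$ are smooth in $(z,\eta)$, with derivatives bounded uniformly in $\tau$. Moreover,
$$d_z\Phi(z_0,0)=dv_y-dv_x=\big(\dot\gamma^\flat(x_0),-\dot\gamma^\flat(y_0)\big).\tag{3}$$

**Fermat's principle** [13]. The critical points of $\Phi(z,\cdot)$ are null geodesics. The negative of the Hessian is the index form, which is a coercive form plus a compact one. Its kernel consists of the transverse Jacobi fields vanishing at both ends. Since $\Phi(z_0,\cdot)\le0$, the Hessian at $(z_0,0)$ is uniformly negative on the orthogonal complement of its kernel.

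**Localisation.** As $z\to z_0$, every causal curve from $x$ to $y$ approaches one of the $\gamma_i$, by the limit curve theorem. Along such a curve $\mathcal L\ge c|\dot X|^2-o(1)$ and $\int\mathcal L\le o(1)$, so $\|\eta\|\to0$. In particular, the set $\{\Phi>0\}$ shrinks to $0\in\mathcal B$. Also $I(x,y)=\bigcup_i I_i$, where $I_i$ is swept out by the intervals $v^-(\tau)<v<v^+(\tau)$ in the $i$-th tube.

**Lemma 3.** There are functions $A_\tau(z,\eta)\ge c>0$, smooth uniformly in $\tau$, such that
$$\operatorname{Vol}I_i=\int_0^1d\tau\int_{\mathbb R^n}\ \sup_{\eta\in\mathcal B,\ \eta(\tau)=Y}(A_\tau\Phi)_+\ dY.\tag{4}$$

*Proof.* The difference $v^+-v^-$ solves a scalar linear equation and equals $\Phi$ at $\tau=1$. Therefore
$$(u_y-u_x)\int_{v^-(\tau)}^{v^+(\tau)}\sqrt{\det g_{ij}}\,dv=A_\tau\Phi$$
with $A_\tau$ as stated.

Now $v^-(\tau)$ depends only on $\eta|_{[0,\tau]}$, and $v^+(\tau)$ only on $\eta|_{[\tau,1]}$. Given two paths with $\Phi>0$ and $\eta(\tau)=Y$, splice the better first part to the better second part. The new path lies in $\mathcal B$ by localisation, and its interval contains both old ones. So the measure of the union of the intervals is the supremum of their measures. ∎

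**Lemma 4.** Let $\Psi(z,\xi)$ and $A(z,\xi)$ be smooth near $(z_0,0)$, with $\xi$ in a Hilbert space. Suppose that $\Psi=0$, $D_\xi\Psi=0$, $D_\xi^2\Psi\le-c$ and $A\ge c$ at that point. Let $\varpi$ be a linear map onto $\mathbb R^n$ with $\varpi\varpi^*=1$. For $\xi$ in a small ball and $z$ near $z_0$, the function $\mu(z)=\max_\xi\Psi$ is smooth, and
$$\int_{\mathbb R^n}\sup_{\varpi\xi=Y}(A\Psi)_+\,dY=\mu_+^{d/2}\,W(z)$$
with $W$ smooth and positive. The neighbourhoods and the bounds on $W$, $1/W$ and their derivatives depend only on $c$ and on bounds for the derivatives of $\Psi$ and $A$. In particular, they are independent of $\varpi$.

*Proof.* Near the base point, $A\Psi$ is uniformly concave in $\xi$. By the implicit function theorem, its maximum on $\varpi\xi=Y$ is smooth in $(z,Y)$ and uniformly concave in $Y$. Put $\tilde\mu=\max_\xi A\Psi$.

The smooth function $(z,t)\mapsto\max_\xi A(\Psi-\mu+t)$ vanishes at $t=0$ and has positive $t$-derivative there. Setting $t=\mu$ shows that $\tilde\mu/\mu$ is smooth and positive.

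The Morse lemma with parameters turns the integral into
$$\tilde\mu_+^{1+n/2}\int(1-|Y|^2)_+\ j\big(z,\tilde\mu^{1/2}Y\big)\,dY,$$
where $j$ is a smooth positive Jacobian. The last integral is even in $\tilde\mu^{1/2}$. It is therefore smooth in $\tilde\mu\ge0$ and extends smoothly across $0$. Each step has the stated uniformity. ∎

**Lemma 5.** Near a non-conjugate null pair there are smooth functions $w_1,\dots,w_k$ with the following properties. They vanish at $z_0$, where $dw_i$ is a positive multiple of (3) for $\gamma_i$. With $\tilde V=\sum_i(w_i)_+^{d/2}$,
$$\tilde V/k\le V\le\tilde V,\qquad \tilde V-V\le C\sum_{i<j}1_{\{w_i,w_j>0\}}(w_i+w_j)^d.\tag{5}$$

*Proof.* Evaluation $\eta\mapsto\eta(\tau)$ is $\sqrt{\tau(1-\tau)}$ times a map $\varpi$ as in Lemma 4. So (4) gives $\operatorname{Vol}I_i=(\mu_i)_+^{d/2}W_i$. Put $w_i=\mu_iW_i^{2/d}$.

It remains to bound the overlaps. A point $p\in I_i\cap I_j$ is close to $x$ or to $y$, say to $x$. Then $(\mu_i+\mu_j)(p,y)>0$. By (3), the function $(\mu_i+\mu_j)(\cdot,y)$ has timelike differential and decreases at a uniform rate along future causal curves. So $p$ is within distance $C(\mu_i+\mu_j)(x,y)$ of $x$. This gives (5). ∎

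For short intervals, use a local orthonormal frame and write $y=\exp_x\xi$, with $\xi=r(1,\omega)$ and $|\omega|\le1$.

**Lemma 6.** We have $V=\kappa r^d(1-|\omega|^2)^{d/2}W$, where $W$ is positive and smooth in $(x,r,\omega)$ for $0\le r\le r_0$ and $|\omega|\le1$. Moreover,
$$W=1+\frac{d\,R\,g(\xi,\xi)}{24(d+1)(d+2)}+\frac{d\operatorname{Ric}(\xi,\xi)}{24(d+1)}+O(r^3).\tag{6}$$

*Proof.* Pull back $r^{-2}g$ by $\zeta\mapsto\exp_x(r\zeta)$. The resulting metrics depend smoothly on $(x,r)$ and are flat at $r=0$. By strong causality, $r^{-d}V$ is the volume of their interval from $0$ to $(1,\omega)$.

For $|\omega|<1$, this interval is bounded by two transversal cones, each a fixed cone in normal coordinates at its vertex. Its volume is therefore smooth in the parameters.

Near $|\omega|=1$, apply Lemma 5 with $k=1$ and with $(x,r)$ as extra parameters. The functions $w_1$ and $1-|\omega|^2$ define the same hypersurface, so their ratio is smooth and positive.

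Formula (6) is Myrheim's small-diamond expansion, proved in all dimensions in [9, 11]. Its coefficients extend to $|\omega|=1$ by continuity. ∎

## 3. The diagonal

The distribution $T=1_F\,\Box1_P$ is well defined. Away from $J$ one factor is locally constant, and near $J$ we can use $f_-$ and $f_+$ as coordinates. The vector field $1_F\nabla1_P$ has compact support, so its divergence integrates to zero. Since $g(df_-,df_+)<0$, the coarea formula gives
$$\langle T,1\rangle=\int g(df_-,df_+)\,\delta(f_-)\,\delta(f_+)=-\int_J\coth\theta.\tag{7}$$

**Proposition 7.** Let $\chi_0(x,y)$ be smooth, equal to $1$ near the diagonal, and supported sufficiently close to it. For every region,
$$-\alpha\rho^{2/d}\operatorname{Vol}\Omega-\beta\rho^{1+2/d}I_\rho[\chi_0]\longrightarrow\frac12\int_\Omega R+\int_J\coth\theta.$$

*Proof.* Use a partition of unity, and consider $\psi=\chi(x)\chi_0(x,y)$ with $\chi$ supported near a point of $\overline\Omega$. Suppose first that this point lies in $P$ or in $J$. Put
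$$H_s(r,\omega)=\int1_F(x)\,1_P(\exp_x\xi)\,\psi\,W^{-s}j\,dx,$$
where $j=1-\frac16\operatorname{Ric}(\xi,\xi)+O(r^3)$ is the Jacobian of $\exp_x$.

The function $H_s$ is smooth in $(r,\omega)$. Near a point of $P$ this is immediate. Near $J$, use $f_-(x)$ and $f_+(\exp_x\xi)$ as two of the integration variables. Also, $H_s$ is entire in $s$, and its derivatives grow polynomially in vertical strips.

By (6), $H_s=Q_s(\xi)+O(r^3)$ for a polynomial $Q_s$ of degree at most two, with $Q_s(0)=\int_\Omega\chi$. At $s=1+2/d$,
$$\Box_\xi(W^{-s}j)\big|_{\xi=0}=-\frac R3-\frac{2d+2(d+2)}{24(d+1)}R=-\frac R2,$$
where the derivative is applied to the quadratic Taylor polynomial. Also $\Box_\xi\varphi(\exp_x\xi)|_{0}=\Box\varphi(x)$. Apply this to smooth approximations of $1_P$, in the coordinates above, to obtain
$$\Box Q_{1+2/d}(0)=\langle T,\chi\rangle-\tfrac12\int_\Omega\chi R.\tag{8}$$

Write $\lambda=sd/2$. The Mellin transform of $K$ is $\Gamma(s)\Pi(\lambda)$. So for $0<\sigma<2/d$,
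$$I_\rho[\psi]=\frac1{2\pi i}\int_{\Re s=\sigma}\Gamma(s)(\kappa\rho)^{-s}\int_0^\infty r^{d-1-2\lambda}\,\Lambda_\lambda\big(H_s(r,\cdot)\big)\,dr\,ds,$$
where
$$\Lambda_\lambda(h)=\Pi(\lambda)\int_{|\omega|<1}(1-|\omega|^2)^{-\lambda}h\,d\omega.$$
The $\omega$-integral continues meromorphically, with simple poles at $\lambda=1,2,\dots$. The factor $\Pi$ cancels the first $m$ of them. Thus $\Lambda_\lambda$ is holomorphic for $\Re\lambda<m+1$, and $m+1\ge(d+3)/2$. Beta integrals give
$$\Lambda_\lambda(1)=\frac{\pi^{(d-1)/2}\,\Gamma(m+1-\lambda)}{m!\,\Gamma(\frac{d+1}2-\lambda)},\qquad\Lambda_\lambda(\omega_i)=0,\qquad\Lambda_\lambda(\omega_i\omega_j)=\frac{\delta_{ij}\,\Lambda_\lambda(1)}{d+1-2\lambda}.$$

Move the contour to $\Re s=1+5/(2d)$. The exponential decay of $\Gamma(s)$ justifies this. The only possible poles come from the $r$-integral, at $s=1+l/d$ with $l=0,1,2$. Each contributes $d^{-1}\Gamma(s)(\kappa\rho)^{-s}$ times $\Lambda_\lambda$ of the $r^l$-coefficient of $H_s$. For $l=0,1,2$ this last factor is, respectively,
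$$\Lambda_{d/2}(1)\,Q_1(0),\qquad0,\qquad-\tfrac12\Lambda_{d/2+1}(1)\,\Box Q_{1+2/d}(0).$$
Inserting the definitions of $\alpha$ and $\beta$ gives
$$\beta I_\rho[\psi]=-\alpha\rho^{-1}\int_\Omega\chi+\rho^{-1-2/d}\big(\Box Q_{1+2/d}(0)+o(1)\big).$$

The remaining points of $\overline\Omega$ lie in $F$. Near them, use $y$ as base point and write $x=\exp_y(-\xi)$. The same calculation applies, and the first term of (8) appears as $\int_P\Box\chi=\langle T,\chi\rangle$.

Sum over the partition and use (7). ∎

## 4. Non-conjugate null pairs

The next lemma handles arbitrary crossings of light-cone sheets.

**Lemma 8.** Let $h_1,\dots,h_k$ and $\psi$ be smooth in $(z,\varepsilon)$, and let $r\ge1$. Suppose that any $r$ or fewer of the covectors $d_zh_i(z_0,0)$ are independent, and that $\psi$ is supported sufficiently near $z_0$. Then
$$\mathcal V(\varepsilon)=\int\psi\prod_i1_{\{h_i\le0\}}\,dz$$
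equals a polynomial of degree at most $r$, plus $o(\varepsilon^r)$, as $\varepsilon\downarrow0$. In compact smooth families, the coefficients are bounded and the remainder is uniformly $O(\varepsilon^r)$.

*Proof.* Integrate first along parallel lines transversal to all the hypersurfaces $h_i=0$. On each line the domain is an interval, whose endpoints are a maximum and a minimum of finitely many smooth functions of $\varepsilon$. The line integral is thus uniformly Lipschitz and has a right derivative. Dominated convergence proves the case $r=1$.

If $r\ge2$, then for each $\varepsilon$ the hypersurfaces cut almost every line at distinct points. Hence
$$\mathcal V'=\int\partial_\varepsilon\psi\prod_i1_{\{h_i\le0\}}-\sum_i\int\psi\,\partial_\varepsilon h_i\,\delta(h_i)\prod_{j\ne i}1_{\{h_j\le0\}}.$$
After parametrising $h_i=0$, each term satisfies the hypothesis with $r-1$. Apply induction and integrate in $\varepsilon$. ∎

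**Proposition 9.** Let $z_0$ be a non-conjugate null pair in $\overline\Omega$. Suppose that the condition in Theorem 1(a) holds at $z_0$, or that $d\le4$ and $\Omega$ is a lens. Then $I_\rho[\psi]=o(\rho^{-1-2/d})$ for smooth $\psi$ supported near $z_0$.

*Proof.* Put $\varepsilon=\rho^{-2/d}$. We need the bound $o(\varepsilon^{d/2+1})$.

The differentials $dw_i$ are pairwise independent, and $|K'(z)|\le Ce^{-z/2}$. By (5), replacing $V$ by $\tilde V$ therefore costs $O(\rho\,\varepsilon^d\varepsilon^2)=O(\varepsilon^{d/2+2})$.

For $c\in[0,\infty)^k$, let
$$\mathcal V(c)=\iint_{F\times P}\psi\prod_i1_{\{w_i\le c_i\}}.$$
Apply $\Pi(-\frac d2\rho\partial_\rho)$ to the identity
$$e^{-\rho\tilde V}=\int_{[0,\infty)^k}\prod_i1_{\{w_i\le c_i\}}\prod_i\tfrac d2\rho\,c_i^{d/2-1}e^{-\rho c_i^{d/2}}\,dc.$$
After rescaling $c$, this gives
$$\iint_{F\times P}\psi\,K(\rho\tilde V)=\int\big(\mathcal V(\varepsilon c)-\mathcal V(0)\big)\,d\nu(c).\tag{9}$$
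Here $\nu$ is a fixed signed measure of total mass $1$, with all absolute moments finite.

The measure $\nu$ annihilates every locally bounded homogeneous function of degree $j\in\{1,\dots,m\}$. Indeed, before the operator is applied, the integral of such a function is a multiple of $\rho^{-2j/d}$, and $\Pi(j)=0$.

In case (a), $k=1$. At one end, say $y_0$, either there is no boundary constraint or $d_yw_1$ and $df_+$ are independent. Integrating in $y$ first shows that $\mathcal V$ is smooth. So (9) is $O(\varepsilon^{m+1})$, which suffices.

In case (b), consider the covectors $dw_i$, together with $df_-(x)$ if $x_0\in\Sigma_-$ and $df_+(y)$ if $y_0\in\Sigma_+$. Any three of them are independent. This follows from (3), because up to three distinct null directions are independent and the $df_\pm$ are timelike.

Lemma 8 now gives
$$\mathcal V(\varepsilon c)-\mathcal V(0)=\sum_{j=1}^3a_j(c)\,\varepsilon^j+o(\varepsilon^3).$$
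Each $a_j$ is homogeneous of degree $j$, and the remainder is bounded by $C\varepsilon^3|c|^3$. By dominated convergence, (9) is $o(\varepsilon^3)$ for $d=4$ and $O(\varepsilon^3)$ for $d=2,3$. Both bounds suffice. ∎

**Proof of Theorem 1.** The set of causally related pairs in $\overline\Omega$ is compact. On it, $V$ is continuous and vanishes only on the diagonal and at null pairs. The contribution from the rest is exponentially small. Combine (1), Proposition 7 and Proposition 9 by a partition of unity. ∎

## 5. Cusps

From now on $d=4$. Let $z_0$ be a null pair joined by exactly one null geodesic. Suppose that the Hessian of $\Phi(z_0,\cdot)$ has a one-dimensional kernel $\mathbb Re$. Put
$$\phi(z,p)=\max_{\zeta\perp e}\Phi(z,pe+\zeta),$$
where the maximum is over small $\zeta$. Let $\eta(z,p)$ be the maximiser. Both functions are smooth. Since $\phi(z_0,\cdot)\le0$, this function vanishes to at least fourth order at $0$.

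**Definition.** The pair $z_0$ is an **ordinary cusp** if, at $(z_0,0)$, we have $\phi_{pppp}\neq0$ and the covectors $d_z\phi$, $d_z\phi_p$, $d_z\phi_{pp}$ are independent.

Translate $p$ to the zero of $\phi_{ppp}(z,\cdot)$ and rescale it. Then
$$\phi=Q(p)+O(p^5),\qquad Q(p)=t-bp-ap^2-p^4,$$
where $t,a,b$ are smooth functions of $z$ with independent differentials.

At a degenerate maximum, $\phi_{ppp}$ must vanish. So the conjugate null pairs near $z_0$ form the submanifold $\mathcal K=\{t=a=b=0\}$.

Define
$$U(t,a,b)=\int_{\mathbb R}Q(p)_+^{3/2}\,dp.$$
Choose $0\le\chi\in C_c^\infty(\mathbb R^3\setminus0)$ such that $\int_0^\infty\chi(\ell^4t,\ell^2a,\ell^3b)\,d\ell/\ell=1$ away from the origin. Put
$$Z(s)=\int_{U>0}\chi\,U^{-s}\,dt\,da\,db.$$

**Lemma 10.** The integral $Z(s)$ converges for $\Re s<1/2$ and continues meromorphically. It is regular at $9/7$, and $Z(9/7)>0$.

We prove this in §6.

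**Proposition 11.** Let $(t,a,b,q)$ be coordinates at a point of $\mathcal K$, and let $\psi$ be smooth and supported near that point. There is a positive function $k_*(q)$ such that
$$\rho^{9/7}\int\psi\,K(\rho V)\,dt\,da\,db\longrightarrow k_*(q)\,\psi(0,0,0,q).$$
The left side is bounded uniformly in $q$.

*Proof.* **Step 1: rescaling.** Put $z_\ell=(\ell^4t,\ell^2a,\ell^3b,q)$ and $V_\ell=\ell^{-7}V(z_\ell)$, with $(t,a,b)$ bounded. Let $\eta_q$ and $e_q$ be the values of $\eta$ and $\partial_p\eta$ at $z=(0,0,0,q)$, $p=0$. Then $e_q$ is the Jacobi field of that conjugate pair. Define
$$\Phi_\ell(p,\zeta)=\ell^{-4}\,\Phi\big(z_\ell,\ \eta_q+\ell p\,e_q+\ell^2\zeta\big),\qquad\zeta\perp e.$$

By Taylor's theorem, the path here equals $\eta(z_\ell,\ell p')+\ell^2\zeta'$ with $\zeta'\perp e$, where
$$p'=p+O(\ell),\qquad\zeta'=\zeta-\zeta_0(p,a,q)+O(\ell).$$
Both are smooth up to $\ell=0$. Hence $\Phi_\ell$ is smooth in all variables up to $\ell=0$, and
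$$\Phi_0=Q(p)-H_q(\zeta-\zeta_0),$$
with $H_q$ a coercive quadratic form. The sets $\{\Phi_\ell>0\}$ are uniformly bounded, because $\phi\le Q+p^4/2$ for small $p$.

The linear map $(p,\zeta)\mapsto\ell p\,e_q(\tau)+\ell^2\zeta(\tau)$ is onto $\mathbb R^2$ for $0<\tau<1$. Indeed, evaluations are represented by tent functions, whereas $e$ is smooth. By polar decomposition, this map is a map $\varpi$ with $\varpi\varpi^*=1$, followed by a matrix of determinant $\ell^3D_\tau$. Thus (4) becomes
$$V_\ell=\int_0^1D_\tau\int_{\mathbb R^2}\sup_{\varpi(p,\zeta)=Y}(A_\tau\Phi_\ell)_+\,dY\,d\tau.\tag{10}$$
Neither $D_\tau$ nor $\varpi$ depends on $(t,a,b)$, and $D_\tau\le C$.

The geodesic is achronal, so $e_q$ has no interior zero. Its zeros at the ends are simple. Therefore
$$|e_q(\tau)|\ge c\,\tau(1-\tau),\tag{11}$$
and $D_\tau\ge c$ on $[\frac14,\frac34]$.

**Step 2: the limit of $V_\ell$.** Fix $\tau$. In (4), scale $Y-\eta_q(\tau)$ by $\ell$ along $e_q(\tau)$ and by $\ell^2$ in the orthogonal direction. The new coordinates are $Y_1=p+O(\ell)$ and a nonzero linear functional $Y_2$ of $\zeta$. The rescaled supremum converges uniformly to a positive multiple of
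$$\big(Q(Y_1)-c_\tau(Y_2-Y_2^0(Y_1))^2\big)_+,$$
where $c_\tau>0$ and the multiple depend only on $\tau$ and $q$. Integrate in $Y$ and then in $\tau$, using (10) for domination. This gives
$$V_\ell\to k(q)\,U,\qquad k(q)>0,\tag{12}$$
locally uniformly.

**Step 3: a uniform bound.** Put
$$G_\ell(\sigma)=\int\chi(t,a,b)\,\psi(z_\ell)\,K(\sigma V_\ell)\,dt\,da\,db.$$
We claim that, uniformly in $q$ and small $\ell$,
$$|G_\ell(\sigma)|\le C(1+\sigma)^{-3/2}.\tag{13}$$
It suffices to prove this locally on $\operatorname{supp}\chi$. Where $\max Q<0$, the integrand vanishes. Where $\max Q>0$, it is exponentially small by (12).

Suppose $\max Q=0$. Since $(t,a,b)\ne0$, the maximum is attained at one or two points $p_i$, and each is nondegenerate. Let $\mu_i$ be the corresponding local maximum values of $\Phi_\ell$. At $\ell=0$, their differentials $dt-p_i\,db-p_i^2\,da$ are independent.

Apply Lemma 4 to (10). The $i$-th maximum contributes $(w_i)_+^2$, where $w_i/\mu_i$ is bounded below and smooth in $(t,a,b)$, uniformly in $\ell$ and $q$. So the $w_i$ can be used as coordinates, with uniform bounds. The function $\mathcal V$ in the argument for (9) is then uniformly smooth. With $\tilde V=\sum(w_i)_+^2$ in place of $V_\ell$, the integral is therefore $O(\sigma^{-2})$.

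It remains to bound the overlap when there are two maxima and $\mu_1,\mu_2>0$. The maximising paths $\eta_1,\eta_2$ describe nearby null geodesics from $x$. The difference of these geodesics solves a linear differential equation with bounded coefficients. In $\mathcal H$ we have
$$(\eta_1-\eta_2)/\ell=(p_1-p_2)e_q+O(\ell).$$
The differential equation bounds the left side in $C^2$, so the error tends to zero in $C^1$. By (11),
$$|\eta_1(\tau)-\eta_2(\tau)|\ge c\,\ell\,\tau(1-\tau).$$
On the other hand, a path near the $i$-th maximum with $\Phi_\ell>0$ satisfies
$$|\eta(\tau)-\eta_i(\tau)|\le C\ell\sqrt{\mu_i\,\tau(1-\tau)}.$$
The two contributions to a $\tau$-slice are thus disjoint unless $\tau(1-\tau)\le C(\mu_1+\mu_2)$. Each has size $O(\mu_i^2)$, so
$$0\le\tilde V-V_\ell\le C\,1_{\{w_1,w_2>0\}}(w_1+w_2)^3.$$
Since $V_\ell\ge\tilde V/2$, the resulting error is at most
$$C\sigma\iint_{w_1,w_2>0}(w_1+w_2)^3e^{-c\sigma(w_1^2+w_2^2)}\,dw=O(\sigma^{-3/2}).$$
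This proves (13).

**Step 4: summing the scales.** Insert the partition of unity given by $\chi$, and substitute $\sigma=\rho\ell^7$:
$$\int\psi\,K(\rho V)\,dt\,da\,db=\int_0^\infty\ell^9G_\ell(\rho\ell^7)\,\frac{d\ell}\ell=\frac{\rho^{-9/7}}7\int_0^\infty\sigma^{2/7}\,G_{(\sigma/\rho)^{1/7}}(\sigma)\,d\sigma.$$
Only small $\ell$ contribute, because $\psi$ has small support. Since $9/7<3/2$, (12) and (13) allow dominated convergence, with limit integrand $\sigma^{2/7}G_0(\sigma)$.

For $0<\Re s<1/2$,
$$\int_0^\infty\sigma^{s-1}G_0(\sigma)\,d\sigma=\psi(0,0,0,q)\,k(q)^{-s}\,\Gamma(s)\,\Pi(2s)\,Z(s).$$
By (13), this identity continues analytically to $s=9/7$. There $\Pi(18/7)=22/343>0$, and $Z(9/7)>0$ by Lemma 10. ∎

## 6. The cusp constant is positive

We now prove Lemma 10. Notation introduced in this section is local to it.

Let $\langle\cdot\rangle$ denote the average over $w\in[-1,1]$ with density $\frac8{3\pi}(1-w^2)^{3/2}$. Then $\langle w^2\rangle=\frac16$ and $\langle w^4\rangle=\frac1{16}$.

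Factor the quartic as
$$-Q=\big((p+D/2)^2-x_1\big)\big((p-D/2)^2-x_2\big).$$
The Jacobian is
$$dt\,da\,db=\big|D^4-2D^2(x_1+x_2)+(x_1-x_2)^2\big|\,dD\,dx_1\,dx_2.$$
Up to a null set, $\{U>0\}$ consists of two parts.

**Two real roots.** Put $D=Lc$, $x_1=L^2\epsilon$ and $x_2=-L^2(1-c^2)$, with $L,\epsilon>0$ and $|c|<1$. The measure is
$$2\big(1+(2-4c^2)\epsilon+\epsilon^2\big)L^8\,dL\,dc\,d\epsilon.$$
Also $U=\frac{3\pi}8L^7\epsilon^2M_0$, where
$$M_0=\big\langle(1-2c\sqrt\epsilon\,w+\epsilon w^2)^{3/2}\big\rangle.$$

**Four real roots.** Put $D=L>0$ and replace $x_i$ by $L^2x_i$, so that $x_i>0$ and $\sqrt{x_1}+\sqrt{x_2}<1$. Then $U=\frac{3\pi}8L^7(x_1^2M_1+x_2^2M_2)$, where
$$M_1=\big\langle((1-\sqrt{x_1}\,w)^2-x_2)^{3/2}\big\rangle$$
and $M_2$ is defined symmetrically. Write $x_{1,2}=x(1\pm y)/2$ and use the symmetry in $y$. The measure becomes
$$(1-2x+x^2y^2)\,x\,L^8\,dL\,dx\,dy,\qquad0<y<1,\quad0<x<x_*(y),$$
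with $x_*(y)\ge\frac12$.

In both parts, integrating over $L$ gives the factor $\int\chi\,L^{8-7s}\,dL$. This factor is smooth in the other variables, entire in $s$, and equal to $1$ at $s=9/7$.

Away from $\epsilon=0$ and $x=0$, the function $U$ is bounded below on $\operatorname{supp}\chi$, so the contribution to $Z$ is entire. Near those ends, the integrands are smooth multiples of $\epsilon^{-2s}$ and $x^{1-2s}$. This proves convergence and continuation. It also gives
$$Z(9/7)=(3\pi/8)^{-9/7}(\mathcal C_1+\mathcal C_2),$$
where, with $\operatorname{fp}$ denoting Hadamard's finite part at $0$,
$$\mathcal C_1=4\int_0^1dc\ \operatorname{fp}\!\int_0^\infty\epsilon^{-18/7}\big(1+(2-4c^2)\epsilon+\epsilon^2\big)M_0^{-9/7}\,d\epsilon,$$
$$\mathcal C_2=\int_0^1dy\ \operatorname{fp}\!\int_0^{x_*}x\,(1-2x+x^2y^2)\,(x_1^2M_1+x_2^2M_2)^{-9/7}\,dx.$$

We show that $\mathcal C_1>11$ and $\mathcal C_2>-11$. In each comparison below, the difference of the integrands is nonnegative and integrable at $0$. The inequality therefore passes to finite parts.

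### The bound on $\mathcal C_1$

For real $h$ and $|c|\le1$,
$$\tfrac12\sum_\pm(1\pm2ch+h^2)^{3/2}\le1+\tfrac32(1+c^2)h^2+\tfrac38h^4.$$
The left side is convex in $c^2$, because all the coefficients $\binom{3/2}{2j}$ are positive. So it suffices to check the endpoints. At $c=0$ the inequality is Taylor's. At $c=1$ the left side is $1+3h^2+(|h|-1)_+^3$, and $(|h|-1)_+^3\le\frac{27}{256}h^4$.

Put $k=(1+c^2)/8$. Averaging gives
$$M_0\le1+2k\epsilon+\tfrac3{128}\epsilon^2\le(1+k\epsilon)^2+\tfrac12(k\epsilon)^2.$$
By convexity,
$$M_0^{-9/7}\ge(1+k\epsilon)^{-18/7}-\tfrac9{14}(k\epsilon)^2(1+k\epsilon)^{-32/7},$$
and the two sides differ by $O(\epsilon^2)$.

Now use $\operatorname{fp}\int_0^\infty h^{a-1}(1+h)^{-a-b}\,dh=\mathrm B(a,b)$. With $B_0=\mathrm B(\frac37,\frac{15}7)$ and $l=(2-4c^2)k$, the inner integral of $\mathcal C_1$ is at least
$$B_0k^{-3/7}\Big[1-\tfrac{15}4l+\tfrac{15}2k^2-\tfrac9{14}\big(\tfrac1{15}+\tfrac1{10}l+\tfrac{11}{15}k^2\big)\Big]=B_0k^{-3/7}\,\frac{127+1314c^2+2259c^4}{1120}.$$

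The numerator has integral $1016.8$ over $[0,1]$. Its product with $c^2$ has integral less than $628$, so the weighted mean of $c^2$ is less than $\frac58$. Jensen's inequality gives
$$\mathcal C_1\ge\frac{1016.8}{280}\,B_0\Big(\frac{64}{13}\Big)^{3/7}.$$
The function $\mathrm B(\frac37,\cdot)$ is log-convex, with values $\frac73$ at $1$ and $\frac{49}{30}$ at $2$. Hence $B_0\ge\frac{49}{30}(\frac7{10})^{1/7}>1.55$, and
$$\mathcal C_1>3.63\cdot1.55\cdot1.97>11.08.$$

### The bound on $\mathcal C_2$

With $r=1-\sqrt{x_1}\,w$, we have $(r^2-x_2)^{3/2}\le r(r^2-x_2)$. So $M_1\le1+x_1/2-x_2$, and similarly for $M_2$. Put $Y=1+y^2$. Then
$$x_1^2M_1+x_2^2M_2\le\tfrac12x^2Y(1+hx),\qquad h=\tfrac54-\tfrac3{2Y}\in\big[-\tfrac14,\tfrac12\big].$$

Discard the range $x>\frac12$ and the term $x^2y^2$, both of which contribute positively. Use $(1+hx)^{-9/7}\ge1-\frac97hx$, together with
$$\operatorname{fp}\!\int_0^{1/2}x^{-11/7}(1-2x)\big(1-\tfrac97hx\big)\,dx=-2^{4/7}\big(\tfrac{49}{12}+\tfrac{21}{20}h\big).$$
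This gives
$$\mathcal C_2\ge-2^{13/7}\int_0^1Y^{-9/7}\Big(\frac{259}{48}-\frac{63}{40Y}\Big)dy.$$

The bracket is positive, and $Y^{-9/7}\le\frac37Y^{-1}+\frac47Y^{-3/2}$ by the weighted arithmetic–geometric mean inequality. So the integral is at most
$$\frac{259}{48}\Big(\frac37\cdot\frac\pi4+\frac47\cdot\frac1{\sqrt2}\Big)-\frac{63}{40}\Big(\frac37\cdot\frac{\pi+2}8+\frac47\cdot\frac5{6\sqrt2}\Big)<3.033.$$
Since $2^{13/7}<3.623$, we get $\mathcal C_2>-10.99$. Thus $\mathcal C_1+\mathcal C_2>0$. ∎

## 7. Proof of Theorem 2

**Part (b).** Integrate Proposition 11 over $q$, with the volume density absorbed into $\psi$, and multiply by $\beta\rho^{3/2}$. The resulting exponent is $\frac32-\frac97=\frac3{14}$.

**Part (a).** Choose $x'\ll x_0$ and $y'\gg y_0$. As $x'\to x_0$ and $y'\to y_0$, the compact set $J^+(x')\cap J^-(y')$ shrinks to $\gamma$. No proper subsegment of the achronal geodesic $\gamma$ has conjugate endpoints. So, for $x'$ and $y'$ close enough, every conjugate null pair in this set is near $z_0$ and hence lies in $\mathcal K$.

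The spacetimes $I^+(x')$ and $I^-(y')$ are globally hyperbolic. By [4], they carry smooth time functions $T_-$ and $T_+$ with timelike gradients and Cauchy level sets. Put
$$F=\{T_->c_-\},\qquad P=\{T_+<c_+\},$$
where $c_-<T_-(x_0)$ and $c_+>T_+(y_0)$. The Cauchy property shows that the boundaries of $F$ and $P$ in $M$ are these level sets. Thus $\overline F\cap\overline P$ is a compact subset of $I(x',y')$.

By Sard's theorem, we can choose $c_\pm$ so that:

- $\Sigma_-$ and $\Sigma_+$ meet transversally;
- $\mathcal K$ is transversal to $\Sigma_-\times M$, $M\times\Sigma_+$ and $\Sigma_-\times\Sigma_+$.

Then $\Omega=F\cap P$ is a lens containing $\gamma$.

Split (1) by a nonnegative partition of unity. The volume term and the diagonal together have a finite limit, by Proposition 7. Non-conjugate null pairs contribute $o(1)$, by Proposition 9.

At a point of $\mathcal K$, transversality lets us include among the coordinates $q$ whichever of $f_-(x)$ and $f_+(y)$ vanish there. Then $1_{F\times P}$ depends locally only on $q$, and Proposition 11 applies. Each such patch contributes $-(c_i+o(1))\rho^{3/14}$ with $c_i\ge0$. At least one $c_i$ is positive, because $z_0\in\Omega\times\Omega$.

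**Part (c).** On $\mathbb R^4$, take the gravitational wave
$$g=-2\,du\,dv-2\,\mathcal U(X)\,du^2+|dX|^2,\qquad\mathcal U=\chi_1(X)\operatorname{Re}\big(\tfrac12\zeta^2-\zeta^4\big),\quad\zeta=X_1+iX_2.$$
Here $0\le\chi_1\le1$ is smooth, equals $1$ near $0$, and is supported in $|X|<\frac14$.

The light cones of $g$ lie inside those of the flat metric obtained by replacing $\mathcal U$ with $\max\mathcal U$. So $g$ is globally hyperbolic. Its only Ricci component is $R_{uu}=\Delta\mathcal U$, which vanishes near $X=0$.

Let $\gamma$ be the segment $v=0$, $X=0$, $0\le u\le\pi$. We have $\mathcal L=\frac12|\dot X|^2-\mathcal U$, and $\mathcal U<\frac12|X|^2$ for $X\ne0$. By Wirtinger's inequality, $\int_0^\pi\mathcal L\,du>0$ for every nonzero path vanishing at both ends. So the endpoints of $\gamma$ form a null pair joined only by $\gamma$.

The index form is $\int(|\dot X|^2-X_1^2+X_2^2)\,du$, and its kernel is spanned by $e=(\sin u,0)$. Since $\mathcal U$ has no cubic term,
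$$\phi(z_0,p)=-\tfrac{3\pi}8p^4+O(p^5).$$
Finally, the quadratic part of the action shows that the Jacobian of $(\phi,\phi_p,\phi_{pp})$ with respect to the endpoint coordinates $(v_y,X_{y,1},u_y)$ is the identity at $(z_0,0)$. So $z_0$ is an ordinary cusp. ∎

**Scope.** These theorems concern the mean action, not its fluctuations. They do not treat conjugate points for $d=3$, null cut points for $d\ge5$, or caustics other than ordinary cusps for $d=4$.
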